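\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A velocity criterion for compressible flows]{A velocity criterion for the regularity of weak solutions to the compressible Navier--Stokes system and applications to blow-up}
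\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the size of the velocity decides whether a weak solution of the isentropic compressible Navier--Stokes system on the 2D or 3D torus is regular. If the velocity lies in the scale-invariant space $L^{2\gamma/(\gamma-1)}_tL^\infty_x$, then for positive times the density is bounded and the solution belongs to Hoff's class. The result holds for every $\gamma>1$ and all viscosities, and it allows vacuum and unbounded initial densities. In particular, a smooth solution cannot blow up while its velocity stays bounded.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

The motion of a viscous isentropic gas on the torus $\T^d=\R^d/\mathbb Z^d$, $d\in\{2,3\}$, is governed by the \emph{compressible Navier--Stokes system}
\begin{equation}\label{eq:ns}
\begin{cases}
\pt\rho+\dive(\rho u)=0,\\
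\pt(\rho u)+\dive(\rho u\otimes u)+\nabla P=\cL u,
\end{cases}
\qquad (t,x)\in(0,T)\times\T^d .
\end{equation}
Here $\rho\ge0$ is the \emph{density}, $u$ is the \emph{velocity}, $P=\rho^\gamma$ with $\gamma>1$ is the \emph{pressure}, and
\[
\cL=\mu\Delta+(\mu+\lambda)\nabla\dive,\qquad \mu>0,\qquad \nu:=2\mu+\lambda>0 .
\]
Throughout, $T<\infty$ and
\[
p:=\frac{2\gamma}{\gamma-1},\qquad \beta:=\frac{2\gamma}{\gamma+1},\qquad \kappa:=\frac{2}{\gamma+1}.
\]
Up to a change of period, \eqref{eq:ns} is invariant under
\begin{equation}\label{eq:scaling}
(\rho,u)\mapsto\bigl(r^{\kappa}\rho(t_0+r^\beta t,rx),\ r^{\beta-1}u(t_0+r^\beta t,rx)\bigr),\qquad r>0,
\end{equation}
and this transformation preserves the norm of $u$ in $L^p_tL^\infty_x$.

Global weak solutions were constructed by Lions \cite{Li2} and, for $\gamma>d/2$, by Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP}; see \cite{HPZ} for a recent extension to smaller $\gamma$. Solutions with bounded, possibly discontinuous, density and a more regular velocity were obtained by Hoff \cite{Ho} for small energy, by Desjardins \cite{De} for short times, and by Danchin and Mucha \cite{DM} in 2D for large bulk viscosity. On the other hand, smooth 3D solutions can implode in finite time \cite{MRRS,BCG,CGSS}.

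For incompressible flows, it has been known since Leray \cite{Le} that the velocity is unbounded near a singular time. By the Prodi--Serrin theory \cite{Pr,Se}, the condition $u\in L^2_tL^\infty_x$ already ensures regularity. The criteria for \eqref{eq:ns} that we know of all involve the density or a derivative of the velocity. Huang, Li, and Xin showed that a strong solution persists if its deformation tensor is in $L^1_tL^\infty_x$ \cite{HLX1}. Their Serrin-type criterion \cite{HLX2}, which is the result closest to ours, requires a Prodi--Serrin bound on $\sqrt\rho u$ \emph{together with} $\rho\in L^\infty_{t,x}$ or $\dive u\in L^1_tL^\infty_x$. Under restrictions on the viscosities, boundedness \cite{SWZ,HLX2} or high integrability \cite{Ha} of the density suffices.

This leaves the question whether a bound on the velocity alone implies regularity. To our knowledge it was open even for smooth solutions with bounded velocity. There are three obstacles.
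\begin{itemize}[leftmargin=1.5em]
\item A bound on $u$ gives no pointwise control of $\dive u$, so the continuity equation does not bound the density. Compression has to be stopped by the pressure.
\item The usual way to exploit the pressure \cite{VK,De,Li2} is to follow $\nu\log\rho+\psi$ along the flow, where
\begin{equation}\label{eq:psi}
\psi:=\Delta^{-1}\dive(\rho u).
\end{equation}
This requires control of $e^{\pm\psi/\nu}$. Even for bounded $u$, the energy bound $\rho\in L^\infty_tL^\gamma_x$ does not provide it when $\gamma<d$.
\item Higher-order estimates cannot be performed directly on a weak solution. The weak-strong uniqueness theorems in \cite{FJN,PV} do not remove this difficulty, since they need a regular density for one solution, or $\dive u\in L^1_tL^\infty_x$ for both.
\end{itemize}

\subsection{Main results}

Crin-Barat, De Nitti, \v Skondri\'c, and Violini \cite{CDSV} introduced \emph{immediately strong solutions} for the 2D inhomogeneous incompressible system. We use the same name for weak solutions of \eqref{eq:ns} that have bounded density and Hoff's regularity on $(s,T)$ for every $s>0$; see Definition~\ref{def:strong}.

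\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $\gamma>1$, and let $(\rho,u)$ be a weak solution of \eqref{eq:ns} in the sense of Definition~\ref{def:weak}. Then the following four properties are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\rho,u)$ is immediately strong.
\item For every $s\in(0,T)$, $u\in L^\infty((s,T)\times\T^d)$.
\item For every $s\in(0,T)$, $u\in L^{\frac{2\gamma}{\gamma-1}}(s,T;L^\infty)$.
\item There is $q\in(2,\infty)$ such that, for every $s\in(0,T)$ and $k<\infty$,
\[
P\in L^\infty(s,T;L^k)\qquad\text{and}\qquad u\in L^q(s,T;L^\infty).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The main assertion is (iii)$\implies$(i). The density is only assumed to lie in $L^\infty_tL^\gamma_x$, and it may vanish on arbitrary sets. Neither an energy inequality nor the renormalized continuity equation is assumed.
\end{remark}

The known criteria for energy conservation impose conditions on the density as well as on the velocity; see \cite{YWY} and its references. Theorem~\ref{thm:main} gives one that involves the velocity only.

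\begin{corollary}[Energy equality]\label{cor:energy}
If a weak solution satisfies \textup{(iii)}, then, for almost all $0<s<t<T$,
\[
\Bigl[\int_{\T^d}\Bigl(\frac{\rho|u|^2}{2}+\frac{P}{\gamma-1}\Bigr)\dd x\Bigr]_s^t+\int_s^t\!\!\int_{\T^d}\bigl(\mu|\nabla u|^2+(\mu+\lambda)(\dive u)^2\bigr)\dd x\dd\tau=0 .
\]
\end{corollary}

\subsubsection{Application to blow-up}

The estimates behind Theorem~\ref{thm:main} hold up to the final time. They therefore give a continuation criterion.

\begin{theorem}[Critical continuation criterion]\label{thm:blow}
Let $d\in\{2,3\}$ and $\gamma>1$, and let $(\rho,u)$ be a smooth solution of \eqref{eq:ns} on $[0,T)\times\T^d$ with $\rho>0$. If
\[
\int_0^T\|u(t)\|_{L^\infty}^{\frac{2\gamma}{\gamma-1}}\dd t<\infty,
\]
then
\[
\sup_{t<T}\bigl(\|\rho(t)\|_{W^{1,6}}+\|1/\rho(t)\|_{L^\infty}+\|u(t)\|_{H^2}\bigr)+\int_0^T\|\nabla u\|_{L^\infty}\dd t<\infty .
\]
\end{theorem}

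These are the norms that control the lifespan in the local theory of strong solutions (cf.~\cite{CCK}).

\begin{remark}[Comparison with implosions]
The solutions in \cite{MRRS,BCG,CGSS} concentrate at the length scale $(T-t)^{1/\alpha}$, with velocity of size $(T-t)^{1/\alpha-1}$, for certain $\alpha<2$. This rate is square integrable in time, so the incompressible exponent $2$ cannot replace $p$ in general. Those constructions also require $\alpha>\beta$, so that viscosity is a perturbation. The rate belongs to $L^p_t$ exactly when $\alpha<\beta$. Hence Theorem~\ref{thm:blow} shows that, on the torus, the restriction is necessary up to the case of equality, whatever the profile.
\end{remark}

\begin{remark}
Condition (iii) is the endpoint $b=\infty$ of the invariant family $L^a_tL^b_x$ with $2\gamma/a+d(\gamma+1)/b=\gamma-1$, which tends to the Prodi--Serrin family as $\gamma\to\infty$. We do not treat $b<\infty$, and we do not prove that $p$ is optimal for each fixed $\gamma$.
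\end{remark}

\subsection{Strategy of proof of Theorem~\ref{thm:main}}

The overall scheme comes from \cite{CDSV}. There, sufficient control of the pressure allows one to restart a weak solution at almost any time $s$, where $u(s)\in H^1$, and to identify it by uniqueness with a more regular solution. We prove (iv)$\implies$(i) in this way. The difference is that we freeze the density, the pressure, and the transporting velocity. The uniqueness statement then becomes linear, and the classical duality method proves it without an energy inequality.

Most of the work lies in (iii)$\implies$(iv). We start from Lions' test function $\nabla\Delta^{-1}b(\rho)$ \cite{Li2}, with $b(\rho)=\rho$. For this choice the time derivative of the test function contains no derivative of $u$, and the main viscous term is the time derivative of $\rho\log\rho$. We obtain a reverse H\"older inequality for $\rho$ in which the velocity enters only through $\|u\|_{L^p_tL^\infty_x}$. An iteration over scales, modelled on the pressure estimate of \cite{CKN}, then shows that the average of $\rho$ on any ball of radius $r$ is $O(r^{-\kappa})$.

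This does not bound $\psi$, but it implies that $\psi$ has vanishing mean oscillation, uniformly in time. All powers of $e^\psi$ are therefore Muckenhoupt weights, as in \cite{CRW}. Weighted Calder\'on--Zygmund estimates then control every moment of $\rho e^{\psi/\nu}$ with no loss in the time exponent, which is what the critical case requires.

\subsection{Outline of the paper}

Section~\ref{sec:notions} contains the definitions and the implications (i)$\implies$(ii)$\implies$(iii). The scale-invariant bounds are derived in Section~\ref{sec:morrey} and used in Section~\ref{sec:psi} to prove (iii)$\implies$(iv). Section~\ref{sec:restart} proves (iv)$\implies$(i), and Section~\ref{sec:blow} proves Theorem~\ref{thm:blow}. Two appendices collect standard tools.

\subsection{Notations}

We write $\|\cdot\|_k$ for the norm of $L^k(\T^d)$ and $\bar g$ for the mean of $g$. The operator $\Delta^{-1}$ acts on $g-\bar g$ and has mean-zero values. Functions on $\T^d$ are identified with periodic functions on $\R^d$. Integrals with no differential are taken in space. We set
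\[
U(t):=\|u(t)\|_\infty,\qquad \fa(v,\varphi):=-\langle\cL v,\varphi\rangle=\int\bigl(\mu\curl v\cdot\curl\varphi+\nu\dive v\dive\varphi\bigr),
\]
so that $\fa(v,v)\ge\min(\mu,\nu)\|\nabla v\|_2^2$. We often use the identities
\[
\kappa+\beta=2,\qquad \gamma\kappa=\beta,\qquad \beta/p=\beta-1,\qquad 2/p+1/\gamma=1 .
\]

Fix a radial mollifier $0\le\eta\in C_c^\infty(B_1)$ that is positive on $\overline{B}_{1/2}$. Put $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$ and $g_\eps=\eta_\eps*g$. We also use the kernels
\[
K(x):=\frac{x}{|\mathbb S^{d-1}|\,|x|^d}\int_{|y|>|x|}\eta(y)\dd y,\qquad K_\ell:=\ell^{1-d}K(\cdot/\ell).
\]
Each $K_\ell$ is the gradient of a function supported in $\overline B_\ell$, and $\dive(K_\ell*g)=g-\eta_\ell*g$. The difference of two such kernels is smooth.

Unless stated otherwise, implicit constants may depend on the solution, on the starting time $s>0$, and on Lebesgue exponents. They never depend on a length scale or on a regularization parameter.

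\section{Notions of solutions}\label{sec:notions}

\subsection{Weak solutions}

\begin{definition}[Weak solution]\label{def:weak}
A pair $(\rho,u)$ with $\rho\ge0$ and $\rho\not\equiv0$ is a \emph{weak solution} on $(0,T)$ if it solves \eqref{eq:ns} in distributions and
\[
\rho\in L^\infty(0,T;L^\gamma),\qquad \sqrt\rho\,u\in L^\infty(0,T;L^2),\qquad u\in L^2(0,T;H^1).
\]
\end{definition}

We use the representatives of $\rho$ and $\rho u$ that are weakly continuous on $[0,T]$ in $L^\gamma$ and $L^\beta$, respectively. The mass $\int\rho$ is a positive constant. For test fields $\zeta$ with compact support in time, the momentum equation reads
\begin{equation}\label{eq:weak}
\iint P\dive\zeta\dd x\dd t=\int\fa(u,\zeta)\dd t-\iint\rho u\cdot(\pt\zeta+u\cdot\nabla\zeta)\dd x\dd t .
\end{equation}
By periodization, \eqref{eq:weak} also holds on $\R^d$ for exponentially decaying $\zeta$.

\begin{lemma}[Finite speed]\label{lem:speed}
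If $U\in L^1(0,T)$, then for all $t,t'\in[0,T]$ and every ball,
\[
\int_{B_R(x)}\rho(t)\le\int_{B_{R'}(x)}\rho(t'),\qquad R':=R+\Bigl|\int_t^{t'}U\dd\tau\Bigr| .
\]
\end{lemma}

\begin{proof}
Test the continuity equation between $t$ and $t'$ with $(\tau,y)\mapsto\chi\bigl(|y-x|-|\int_t^\tau U|\bigr)$, where $\chi$ is nonincreasing and approximates $\one_{(-\infty,R]}$. The space-time integral has the required sign because $|u|\le U$.
\end{proof}

\subsection{Immediately strong solutions}

\begin{definition}[Immediately strong solution]\label{def:strong}
A weak solution is \emph{immediately strong} if, for every $s\in(0,T)$ and with $\dot u:=\pt u+u\cdot\nabla u$,
\begin{gather*}
\rho\in L^\infty((s,T)\times\T^d),\qquad u\in L^\infty(s,T;W^{1,6}),\\
\sqrt\rho\,\dot u\in L^\infty(s,T;L^2),\qquad \dot u\in L^2(s,T;H^1).
\end{gather*}
\end{definition}

Since $W^{1,6}\subset L^\infty$ and $T<\infty$, we have (i)$\implies$(ii)$\implies$(iii). In the two remaining implications we may shift the origin of time, and so assume that the hypothesis holds with $s=0$.

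\begin{proof}[Proof of Corollary~\ref{cor:energy}]
By Theorem~\ref{thm:main}, the solution is immediately strong, so $\pt u\in L^2(s,T;L^6)$. We may therefore test the momentum equation with $u$ and the continuity equation with $|u|^2/2$. This gives
\[
\frac{\mathrm d}{\mathrm dt}\int\frac{\rho|u|^2}{2}+\fa(u,u)=\int P\dive u .
\]
By \eqref{eq:P}, the right-hand side equals $-(\gamma-1)^{-1}\frac{\mathrm d}{\mathrm dt}\int P$.
\end{proof}

\section{Concentration of mass and pressure}\label{sec:morrey}

In this section, $(\rho,u)$ is a weak solution with $U\in L^p(0,T)$.

\subsection{A reverse H\"older inequality}

We shall use twice the following consequence of H\"older's inequality and of $p-p/\gamma=2$. For functions of time with $0\le\phi\le1$ and $W\ge0$,
\begin{equation}\label{eq:holder}
\int\phi^{p-1}(1+U^2)W^{1/\gamma}\dd t\le\|1+U^2\|_{L^{p/2}}\Bigl(\int\phi^pW\dd t\Bigr)^{1/\gamma}.
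\end{equation}
The first lemma is qualitative. It justifies the later computations.

\begin{lemma}\label{lem:gain}
The functions $\|\rho\|_{\gamma+1}^{\gamma+1}$ and $U^2\|\rho\|_2^2$ belong to $L^1_{\mathrm{loc}}(0,T)$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty((0,T);[0,1])$ and $W=\int\rho_\eps^{\gamma+1}$. Mollify the momentum equation in space and test it with $\phi^p\nabla\Delta^{-1}\rho_\eps$. We have
\[
P_\eps\ge\rho_\eps^\gamma,\qquad \pt\rho_\eps=-\dive(\rho u)_\eps,\qquad |(\rho u)_\eps|\le U\rho_\eps,\qquad |(\rho u\otimes u)_\eps|\le U^2\rho_\eps .
\]
The pressure term is $\phi^p\int P_\eps(\rho_\eps-\bar\rho)\ge\phi^p(W-C)$. The viscous term is at most $\nu\phi^p\|\nabla u\|_2\|\rho_\eps\|_2$. Since $\nabla^2\Delta^{-1}$ is bounded on $L^2$, we get
\[
\int\phi^pW\dd t\le C_\phi\Bigl(1+\int\phi^{p-1}(1+U^2)\|\rho_\eps\|_2^2\dd t\Bigr).
\]
Now $\|\rho_\eps\|_2^2\le\bar\rho^{\,2/p}W^{1/\gamma}$. By \eqref{eq:holder} and $\gamma>1$, the left-hand side is bounded uniformly in $\eps$. Letting $\eps\to0$ proves both claims.
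\end{proof}

The quantitative version must not involve $\nabla u$. For $R\ge1$ and $x_0\in\R^d$, define
\[
\omega(x):=c_dR^{-d}\exp\bigl(-\sqrt{1+|x-x_0|^2/R^2}\,\bigr),\qquad\int_{\R^d}\omega=1 .
\]
Uniformly in $R$, we have $|\nabla\omega|+|\nabla^2\omega|\lesssim\omega$, and $\omega(x+y)\lesssim\omega(x)$ for $|y|\le1$.

\begin{lemma}\label{lem:RH}
Let $(\rho,u)$ be a weak solution on $(-1,0)$, of arbitrary spatial period, with $\|U\|_{L^p(-1,0)}\le1$. Set
\[
M:=\sup_{t,x}\int_{B_1(x)}\rho(t),\qquad m:=\sup_t\int_{\R^d}\omega\rho(t),\qquad \delta_0:=\frac{\gamma-1}{2\gamma-1}.
\]
Then, with $C$ depending only on $d,\gamma,\mu,\lambda$,
\[
\int_{-3/4}^{-1/4}\!\int_{\R^d}\omega\rho^{\gamma+1}\dd x\dd t\le C\bigl((1+M^\gamma)m+m^{\delta_0}\bigr).
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d,\gamma,\mu,\lambda$. Fix $\phi\in C_c^\infty((-1,0);[0,1])$ equal to $1$ on $[-3/4,-1/4]$, and let
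\[
W(t):=\int\omega\rho^{\gamma+1},\qquad Y(t):=\int\omega\rho^2\le m^{2/p}W^{1/\gamma},\qquad X:=\int\phi^pW\dd t .
\]
By Lemma~\ref{lem:gain}, $X$ is finite.

Let $\cA g:=K*g$. The operators $\cA$ and $\nabla\cA$ are bounded on $L^2(\R^d)$, and their kernels are supported in $\overline B_1$. Splitting $\R^d$ into unit cubes shows that they are also bounded on $L^2(\omega\dd x)$. We use \eqref{eq:weak} with
\[
\zeta=\phi^p\,\omega\,\cA\rho,\qquad\text{where}\qquad \pt\cA\rho=-\cA\dive(\rho u).
\]
This choice is justified by first replacing $\rho$ with $\rho_\eps$ in $\zeta$ and then using Lemma~\ref{lem:gain}.

\smallskip
\textbf{Step 1.} \emph{The pressure term.} We have $\dive(\omega\cA\rho)=\omega\rho-\omega\,\eta*\rho+\nabla\omega\cdot\cA\rho$. For $0<\delta<1$,
\[
\eta*\rho+|\cA\rho|\le(|K|\one_{B_\delta})*\rho+C_\delta\one_{B_1}*\rho .
\]
In $L^{\gamma+1}(\omega\dd x)$, the two terms on the right have norms at most $C\delta W^{1/(\gamma+1)}$ and $C_\delta(M^\gamma m)^{1/(\gamma+1)}$. Fixing $\delta$ small and using the H\"older and Young inequalities, we obtain
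\[
\int P\dive(\omega\cA\rho)\ge\tfrac12W-CM^\gamma m .
\]

\textbf{Step 2.} \emph{The inertial terms.} The weighted $L^2$ bounds give
\[
\Bigl|\int\rho u\cdot(\pt\zeta+u\cdot\nabla\zeta)\Bigr|\lesssim\phi^{p-1}(1+U^2)Y .
\]

\textbf{Step 3.} \emph{The viscous term.} Since $\cA\rho$ is a gradient, $\curl(\omega\cA\rho)=\nabla\omega\times\cA\rho$. In every term of $\fa(u,\omega\cA\rho)$ except $\nu\int\omega\rho\dive u$, we move the derivative off $u$. This yields
\[
\Bigl|\fa(u,\omega\cA\rho)-\nu\int\omega\rho\dive u\Bigr|\lesssim U\int\omega\bigl(\one_{B_1}*\rho+|\cA\rho|+|\nabla\cA\rho|\bigr)\lesssim UY^{1/2}.
\]
For the remaining term we use \eqref{eq:log} and $\rho|\log\rho|\lesssim\rho^{1/2}+\rho^2$:
\begin{align*}
\Bigl|\iint\phi^p\omega\rho\dive u\dd x\dd t\Bigr|&=\Bigl|\iint\rho\log\rho\,\bigl((\phi^p)'\omega+\phi^pu\cdot\nabla\omega\bigr)\dd x\dd t\Bigr|\\
&\lesssim m^{1/2}+\int\phi^{p-1}(1+U^2)Y\dd t .
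\end{align*}

\textbf{Step 4.} \emph{Conclusion.} By \eqref{eq:holder}, $\int\phi^{p-1}(1+U^2)Y\dd t\lesssim m^{2/p}X^{1/\gamma}$. Hence
\[
X\lesssim M^\gamma m+m^{1/2}+m^{2/p}X^{1/\gamma}+\bigl(m^{2/p}X^{1/\gamma}\bigr)^{1/2}.
\]
Young's inequality gives $X\lesssim M^\gamma m+m^{1/2}+m+m^{\delta_0}$. Finally, $m^{1/2}\le m+m^{\delta_0}$.
\end{proof}

\subsection{Scale-invariant bounds}

Define
\[
\fe(r):=r+\sup\bigl\{\|U\|_{L^p(I)}:\ I\subset(0,T)\text{ an interval},\ |I|\le r^\beta\bigr\}.
\]
This function is positive and increasing, and $\fe(r)\to0$ as $r\to0$.

\begin{proposition}\label{prop:morrey}
Let $s\in(0,T)$. There are $r_0,\delta_1,C>0$ such that, for all $t_0\in[s,T]$, $x_0\in\R^d$, $0<r\le r_0$, and $0<\tau\le r^\beta/2$,
\begin{align}
\fint_{B_r(x_0)}\rho(t_0)&\le Cr^{-\kappa},\label{eq:mass}\\
\int_{t_0-\tau}^{t_0}\fint_{B_r(x_0)}P\dd x\dd t&\le C(\tau/r^\beta)^{\delta_1}.\label{eq:press}
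\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Decay between two scales.} In this step the constants do not depend on the solution. Set
\[
\mathcal M(r):=r^\kappa\sup_x\fint_{B_r(x)}\rho(t_0).
\]
Let $0<\theta<1/4$, and let $r$ satisfy $r^\beta\le s$ and $\fe(r)\le\theta$. We rescale by \eqref{eq:scaling} and keep the notation $(\rho,u)$. Then $\|U\|_{L^p(-1,0)}\le\fe(r)$, and Lemma~\ref{lem:speed} gives $M\lesssim\mathcal M(r)$. For $R=1$ we have $m\lesssim M$. Thus Lemma~\ref{lem:RH} and H\"older's inequality yield
\begin{equation}\label{eq:unit}
\int_{-3/4}^{-1/4}\!\int_{B_1(x_0)}P\dd x\dd t\le C(1+\mathcal M(r))^\gamma\qquad\text{for every }x_0 .
\end{equation}

Fix $0\le\phi\in C_c^\infty((-3/4,-1/4))$ with integral $1$. Apply \eqref{eq:weak} to the smooth field $\zeta=\phi(t)(K-K_{4\theta})(x-x_0)$, writing $\fa(u,\zeta)=-\int u\cdot\cL\zeta$. We get
\[
\int\phi\,(\eta_{4\theta}*P)(t,x_0)\dd t\le\int\phi\,(\eta*P)(t,x_0)\dd t+C_\theta\,\fe(r)(1+\mathcal M(r)).
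\]
Since $\int_{-1}^0U\dd t\le\theta$, Jensen's inequality and Lemma~\ref{lem:speed} give, for almost every $t\in(-1,0)$,
\[
(\eta_{4\theta}*P)(t,x_0)\gtrsim\Bigl(\fint_{B_{2\theta}(x_0)}\rho(t)\Bigr)^\gamma\gtrsim\Bigl(\fint_{B_\theta(x_0)}\rho(0)\Bigr)^\gamma,
\]
with constants independent of $\theta$. Combining these bounds with \eqref{eq:unit} and taking the supremum over $x_0$, we find
\[
\mathcal M(\theta r)\le\theta^\kappa\bigl(C+C_\theta\,\fe(r)\bigr)^{1/\gamma}(1+\mathcal M(r)).
\]

\textbf{Step 2.} \emph{Proof of \eqref{eq:mass}.} Choose first $\theta$ and then $r_0$ so small that
\[
\mathcal M(\theta r)\le\tfrac12(1+\mathcal M(r))\qquad\text{for all }r\le r_0 .
\]
Both choices are independent of $t_0\in[s,T]$. On $[\theta r_0,r_0]$, $\mathcal M$ is bounded in terms of the total mass. Iterating gives \eqref{eq:mass}.

\textbf{Step 3.} \emph{Proof of \eqref{eq:press}.} Decrease $r_0$ so that $r_0^\beta\le s/2$ and \eqref{eq:mass} holds at all times in $[s/2,T]$. Given $0<\ell\le r$, rescale by \eqref{eq:scaling} at the scale $\ell$, and apply Lemma~\ref{lem:RH} with $R=r/\ell$. By \eqref{eq:mass}, $M\lesssim1$ and $m\lesssim(\ell/r)^\kappa$. The time integral of a spatial average of $P$ is scale invariant. Hence, by H\"older's inequality,
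\[
\int_{t_0-\frac34\ell^\beta}^{t_0-\frac14\ell^\beta}\fint_{B_r(x_0)}P\dd x\dd t\lesssim(\ell/r)^{\kappa\delta_0\gamma/(\gamma+1)}=(\ell^\beta/r^\beta)^{\delta_1},\qquad\delta_1:=\frac{\delta_0}{\gamma+1}.
\]
Summing over $\ell^\beta=\frac43\,3^{-j}\tau$, $j\ge0$, proves \eqref{eq:press}.
\end{proof}

\section{Role of the momentum potential and proof of \texorpdfstring{(iii)$\implies$(iv)}{(iii) implies (iv)}}\label{sec:psi}

\subsection{Vanishing mean oscillation}

The potential $\psi$ in \eqref{eq:psi} has mean zero and is bounded in $W^{1,\beta}$, uniformly in time.

\begin{proposition}\label{prop:vmo}
If $U\in L^p(0,T)$ and $s\in(0,T)$, then
\[
\lim_{r\to0}\ \sup_{t_0\in[s,T]}\ \sup_{x_0}\ \fint_{B_r(x_0)}\Bigl|\psi(t_0)-\fint_{B_r(x_0)}\psi(t_0)\Bigr|=0 .
\]
\end{proposition}

\begin{proof}
Take $r_0$ from Proposition~\ref{prop:morrey} applied with $s/2$. We may assume $r_0^\beta\le s/2$ and $\fe(r_0)\le1/2$.

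\textbf{Step 1.} \emph{One dyadic piece.} Since $\rho u-\nabla\psi$ is divergence free,
\[
\psi^\ell:=(\eta_{\ell/2}-\eta_\ell)*\psi=\sum_{i=1}^d(K_\ell-K_{\ell/2})_i*(\rho u_i).
\]
This formula and the momentum equation give, at a point $(t,x)$,
\begin{align*}
|\psi^\ell|+\ell|\nabla\psi^\ell|&\lesssim\ell\,U\fint_{B_\ell(x)}\rho,\\
|\pt\psi^\ell|+\ell|\pt\nabla\psi^\ell|&\lesssim\frac U\ell+\fint_{B_\ell(x)}(U^2\rho+P).
\end{align*}
Let $\ell=hr$ with $0<h\le1$ and $r\le r_0$. Write $\fe=\fe(r)$, and let $I=(t_0-\tau,t_0)$ with $\tau=\fe h^2r^\beta$. We use the inequality $|f(t_0)|\le\fint_I|f|\dd t+\int_I|f'|\dd t$ for $f=\psi^\ell(\cdot,x)$ and average over $x\in B_r(x_0)$. Proposition~\ref{prop:morrey} and H\"older's inequality in time give
\begin{equation}\label{eq:piece}
\begin{aligned}
\fint_{B_r(x_0)}|\psi^\ell(t_0)|&\lesssim\ell r^{-\kappa}\fe\,\tau^{-1/p}+\ell^{-1}\fe\,\tau^{1-1/p}+r^{-\kappa}\fe^2\tau^{1/\gamma}+(\tau/r^\beta)^{\delta_1}\\
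&=\fe^{1-1/p}h^{1/\gamma}+\fe^{2-1/p}h^{1/\gamma}+\fe^{2+1/\gamma}h^{2/\gamma}+(\fe h^2)^{\delta_1}\lesssim(\fe h)^{\delta_2}
\end{aligned}
\end{equation}
for some $\delta_2>0$. When $h=1$ no averaging in $x$ is needed, and the same argument yields
\begin{equation}\label{eq:piece2}
\ell\|\nabla\psi^\ell(t_0)\|_\infty\lesssim\fe(\ell)^{\delta_2}\qquad\text{for }\ell\le r_0 .
\end{equation}

\textbf{Step 2.} \emph{Summation.} Choose $n\ge0$ with $r_1:=2^nr\in(r_0/2,r_0]$, and write
\[
\psi=\sum_{j\ge0}\psi^{2^{-j}r}+\sum_{j=1}^n\psi^{2^jr}+\eta_{r_1}*\psi .
\]
The last term is uniformly Lipschitz. By \eqref{eq:piece} and \eqref{eq:piece2}, the mean oscillation of $\psi(t_0)$ on $B_r(x_0)$ is at most
\[
C\Bigl(\sum_{j=0}^n2^{-j}\fe(2^jr)^{\delta_2}+r\Bigr).
\]
This tends to zero as $r\to0$, by dominated convergence.
\end{proof}

\subsection{The corrected density}

Applying $\Delta^{-1}\dive$ to the momentum equation gives the effective flux identity
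\begin{equation}\label{eq:flux}
\pt\psi+u\cdot\nabla\psi=\nu\dive u-P+\bar P+G,
\end{equation}
where
\begin{equation}\label{eq:G}
G:=\sum_{i,j}\bigl(u_iR_{ij}(\rho u_j)-R_{ij}(\rho u_iu_j)\bigr),\qquad R_{ij}:=\partial_i\partial_j\Delta^{-1}.
\end{equation}
We set $\sigma:=\rho e^{\psi/\nu}$. The term $\dive u$ cancels in the equation for $\sigma$, as the next lemma shows.

\begin{lemma}\label{lem:chain}
Let $(\rho,u)$ be a weak solution satisfying the conclusion of Lemma~\ref{lem:gain}. For $k,n\ge1$, let
\[
g(z):=\min(z,n)^k,\qquad b(z):=\int_0^z\frac{g(y)}y\dd y .
\]
Then $\int\rho\,b(\sigma)$ has a locally absolutely continuous representative on $(0,T)$, and
\begin{equation}\label{eq:chain}
\nu\frac{\mathrm d}{\mathrm dt}\int\rho\,b(\sigma)=\int\rho\,g(\sigma)\,(G+\bar P-P).
\end{equation}
\end{lemma}

\begin{proof}
First multiply $g$ by a continuous cutoff at infinity, so that $b$ is bounded. The function $\Theta(\rho,\psi):=\rho\,b(\rho e^{\psi/\nu})$ is of class $C^1$, and
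\[
\Theta_\rho=b+g,\qquad \Theta-\rho\Theta_\rho=-\rho g,\qquad \Theta_\psi=\rho g/\nu .
\]
By Lemma~\ref{lem:comm}, $c^\eps:=\pt\rho_\eps+\dive(\rho_\eps u)$ tends to zero in $L^1_{\mathrm{loc}}$. Evaluating $\Theta$ and its derivatives at $(\rho_\eps,\psi_\eps)$, we have
\[
\frac{\mathrm d}{\mathrm dt}\int\Theta=\int\Bigl(\Theta_\rho\,c^\eps+(\Theta-\rho_\eps\Theta_\rho)\dive u+\Theta_\psi(\pt\psi_\eps+u\cdot\nabla\psi_\eps)\Bigr).
\]
By \eqref{eq:flux}, the spatial integrals of the last two terms converge for almost every $t$. They are dominated by the locally integrable function
\[
C\bigl(\|\rho\|_2\|\nabla u\|_2+\|\rho\|_{\gamma+1}^{\gamma+1}+U^2\|\rho\|_2^2\bigr).
\]
In the limit the terms containing $\dive u$ cancel, which gives \eqref{eq:chain}. The cutoff is removed by dominated convergence, since $\rho(|G|+P)$ and $\rho(1+\rho+|\psi|)$ are locally integrable.
\end{proof}

We shall apply the following comparison principle. If $y>0$ is locally absolutely continuous on $(s,T)$, $c,\alpha>0$, and $0\le f\in L^1(s,T)$, then
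\begin{equation}\label{eq:ode}
y'+cy^{1+\alpha}\le fy\quad\implies\quad y(t)\le e^{\|f\|_{L^1}}\bigl(c\alpha(t-s)\bigr)^{-1/\alpha}.
\end{equation}
Indeed, $\tilde y:=y\exp(-\int_s^tf)$ satisfies $(\tilde y^{-\alpha})'\ge c\alpha$. The bound does not depend on the initial value of $y$.

\begin{proposition}[Implication (iii)$\implies$(iv)]\label{prop:Lk}
If $U\in L^p(0,T)$, then $\rho\in L^\infty(s,T;L^k)$ for all $s\in(0,T)$ and $k<\infty$. Hence \textup{(iv)} holds with $q=p$.
\end{proposition}

\begin{proof}
Fix $k\ge1$ and work on $(s/2,T)$. Let $g$ and $b$ be as in Lemma~\ref{lem:chain}. No constant below depends on $n$. We have
\begin{equation}\label{eq:gb}
g(z)/k\le b(z)\le g(z)(1+\log_+z).
\end{equation}
Set $N:=\int\rho\,b(\sigma)$ and $W:=\int\rho P\,g(\sigma)$. By Proposition~\ref{prop:vmo}, Lemma~\ref{lem:weights} applies to the family $\{\psi(t):s/2\le t\le T\}$.

\smallskip
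\textbf{Step 1.} \emph{A truncated weighted inequality.} At a fixed time, define
\[
\Phi(x,y):=y^2g\bigl(ye^{\psi(x)/\nu}\bigr)=\min\bigl(y^{k+2}e^{k\psi(x)/\nu},\,n^ky^2\bigr),\qquad y\ge0 .
\]
Then $\Phi(x,y_1+y_2)\le2^{k+2}(\Phi(x,y_1)+\Phi(x,y_2))$. Let $|f|\le\rho$, and split $f=f_1+f_2$ with $f_1=f\one_{\{\sigma\le n\}}$. We use Lemma~\ref{lem:weights} for $f_1$ and the unweighted $L^2$ bound for $f_2$:
\begin{align*}
\int\Phi(x,|R_{ij}f|)&\lesssim\int|R_{ij}f_1|^{k+2}e^{k\psi/\nu}+n^k\int|R_{ij}f_2|^2\\
&\lesssim\int_{\{\sigma\le n\}}\rho^{k+2}e^{k\psi/\nu}+n^k\int_{\{\sigma>n\}}\rho^2=\int\rho^2g(\sigma).
\end{align*}
Since $\Phi(x,y)/y$ is nondecreasing in $y$, we also have $\rho\,g(\sigma)\,y\le\Phi(x,\rho)+\Phi(x,y)$. By \eqref{eq:G}, $|G|$ is at most $U^2$ times a finite sum of terms $|R_{ij}f|$ with $|f|\le\rho$. Therefore, by H\"older's inequality and \eqref{eq:gb},
\[
\int\rho\,g(\sigma)|G|\lesssim U^2\int\rho^2g(\sigma)\lesssim U^2N^{2/p}W^{1/\gamma}.
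\]
Inserting this into \eqref{eq:chain} and using Young's inequality gives
\begin{equation}\label{eq:NW}
\nu N'+\tfrac12W\le C(1+U^p)N .
\end{equation}

\textbf{Step 2.} \emph{Superlinear damping.} Let $\delta:=\gamma/(k+\gamma+2)$, so that $1+(k+1)\delta=(\gamma+1)(1-\delta)$. By \eqref{eq:gb}, $b(z)\lesssim g(z)^{1-\delta}(1+z)^{(k+1)\delta}$. Hence, on $\{\rho>1\}$,
\[
\rho\,b(\sigma)\lesssim\bigl(\rho P\,g(\sigma)\bigr)^{1-\delta}\bigl(1+e^{\psi/\nu}\bigr)^{(k+1)\delta}.
\]
On $\{\rho\le1\}$ we have $\rho\,b(\sigma)\le e^{k\psi/\nu}$. H\"older's inequality and Lemma~\ref{lem:weights} now give $N\lesssim1+W^{1-\delta}$.

\textbf{Step 3.} \emph{Conclusion.} By \eqref{eq:NW} and Step 2, $y:=1+N$ satisfies
\[
y'+cy^{1/(1-\delta)}\le C(1+U^p)y\qquad\text{on }(s/2,T).
\]
By \eqref{eq:ode}, $N$ is bounded on $(s,T)$, uniformly in $n$. Letting $n\to\infty$, we find that $\int\rho^{k+1}e^{k\psi/\nu}$ is essentially bounded on $(s,T)$. So is $\int e^{-k\psi/\nu}$. The Cauchy--Schwarz inequality gives $\rho\in L^\infty(s,T;L^{(k+1)/2})$, and $k$ was arbitrary.
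\end{proof}

\section{Restarting the solution and proof of \texorpdfstring{(iv)$\implies$(i)}{(iv) implies (i)}}\label{sec:restart}

We now assume that $U\in L^q(0,T)$ for some $q\in(2,\infty)$, and that $\rho\in L^\infty(0,T;L^k)$ for all $k<\infty$. Following the effective velocity approach (see \cite{Ha}), we set
\[
z:=\nu^{-1}\nabla\Delta^{-1}P,\qquad\text{so that}\qquad \cL z=\nabla P .
\]
By \eqref{eq:P}, $\nu\pt z=-\nabla\Delta^{-1}\dive(Pu)-(\gamma-1)\nabla\Delta^{-1}(P\dive u)$. Since $W^{1,12/7}\subset L^4$, it follows that
\begin{equation}\label{eq:z}
z\in L^\infty(0,T;W^{1,k})\ \text{ for all }k<\infty,\qquad \pt z\in L^2(0,T;L^4).
\end{equation}

Call $s\in(0,T)$ \emph{admissible} if $u(s)\in H^1$ and the weakly continuous momentum equals $\rho(s)u(s)$ at time $s$. Almost every time is admissible. We fix one and put $J:=(s,T)$.

\subsection{The linearized momentum equation}

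Given positive numbers $\delta_\eps\to0$, set
\[
\varrho:=\rho_\eps+\delta_\eps,\qquad D:=\pt+u_\eps\cdot\nabla .
\]
The defect in the continuity equation is
\begin{equation}\label{eq:defect}
E^\eps:=\pt\varrho+\dive(\varrho u_\eps)=c^\eps+\delta_\eps\dive u_\eps,\qquad c^\eps:=\dive\bigl(\rho_\eps u_\eps-(\rho u)_\eps\bigr).
\end{equation}
By Lemma~\ref{lem:comm}, $E^\eps\to0$ in $L^2(J;L^{3/2})$. Since $\int\varrho\ge\int\rho>0$ and $\|\varrho\|_2\lesssim1$, we have the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\|v\|_{H^1}\lesssim\|\nabla v\|_2+\Bigl|\int\varrho v\Bigr| .
\end{equation}
For fixed $\eps$, the operator $\varrho D-\cL$ is uniformly parabolic and its coefficients are smooth in space. The linear problems below therefore have solutions in $H^1(J;H^n)$ for every $n$.

\begin{lemma}\label{lem:linear}
If $\varrho Dv-\cL v=\varrho h$ on $J$, then, uniformly for small $\eps$,
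\[
\sup_J\|\nabla v\|_2^2+\int_J\Bigl(\|\sqrt\varrho\,\pt v\|_2^2+\Bigl\|\frac{\cL v}{\sqrt\varrho}\Bigr\|_2^2+\|\nabla v\|_4^2\Bigr)\dd t\lesssim\|\nabla v(s)\|_2^2+\int_J\|\sqrt\varrho\,h\|_2^2\dd t .
\]
The same estimate holds for $\varrho Dv+\cL v=\varrho h$, with $v(T)$ in place of $v(s)$.
\end{lemma}

\begin{proof}
Put $A:=\|\cL v/\sqrt\varrho\|_2$. Taking the squared $L^2$ norm of
\[
\sqrt\varrho\,\pt v-\cL v/\sqrt\varrho=\sqrt\varrho\,(h-u_\eps\cdot\nabla v)
\]
gives
\[
\frac{\mathrm d}{\mathrm dt}\fa(v,v)+\|\sqrt\varrho\,\pt v\|_2^2+A^2\le2\|\sqrt\varrho\,h\|_2^2+2U^2\int\varrho|\nabla v|^2 .
\]
By elliptic regularity, $\|\nabla v\|_4\lesssim\|\cL v\|_{12/7}\le\|\varrho\|_6^{1/2}A$. The function $\varrho$ is bounded in every $L^k$ with $k<\infty$. Hence H\"older's inequality and interpolation between $L^2$ and $L^4$ give
\[
2U^2\int\varrho|\nabla v|^2\le CU^2\|\nabla v\|_2^{4/q}A^{2-4/q}\le\tfrac12A^2+CU^q\|\nabla v\|_2^2 .
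\]
Gr\"onwall's inequality proves the first claim. The second follows by reversing time, since the sign of the drift played no role.
\end{proof}

Let $w^\eps$ be the solution of
\begin{equation}\label{eq:w}
\varrho Dw^\eps-\cL w^\eps+\nabla P_\eps=0\quad\text{on }J,\qquad w^\eps(s)=u_\eps(s).
\end{equation}

\begin{proposition}\label{prop:restart}
For any choice of $\delta_\eps\to0$, the family $\sqrt\varrho\,Dw^\eps$ is bounded in $L^2(J;L^2)$, and $w^\eps$ converges to $u$ weakly-$*$ in $L^\infty(J;H^1)\cap L^2(J;W^{1,4})$. In particular, $u$ belongs to this space.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A regular solution issued from $u(s)$.} The field $v:=w^\eps-z_\eps$ solves $\varrho Dv-\cL v=-\varrho Dz_\eps$. By \eqref{eq:z}, $Dz_\eps$ is bounded in $L^2(J;L^4)$, so Lemma~\ref{lem:linear} applies with a uniformly bounded right-hand side. Moreover,
\[
\frac{\mathrm d}{\mathrm dt}\int\varrho v=\int\varrho\,\pt v+\int(\rho u)_\eps\cdot\nabla v
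\]
is bounded in $L^1(J)$. By \eqref{eq:poincare} and \eqref{eq:z}, $w^\eps$ is bounded in $L^\infty(J;H^1)\cap L^2(J;W^{1,4})$. Also, $\sqrt\varrho\,Dw^\eps=\cL v/\sqrt\varrho$ is bounded in $L^2(J;L^2)$.

Let $w$ be any weak-$*$ limit point. Since
\[
\varrho Dw^\eps=\pt(\varrho w^\eps)+\sum_i\partial_i(\varrho u_{\eps,i}w^\eps)-E^\eps w^\eps,
\]
the limit solves $\pt(\rho w)+\sum_i\partial_i(\rho u_iw)-\cL w+\nabla P=0$, with momentum $\rho(s)u(s)$ at time $s$. The field $u$ solves the same problem. Thus $f:=u-w\in L^2(J;H^1)$ satisfies
\begin{equation}\label{eq:f}
\int_J\!\int\bigl(\rho f\cdot(\pt\varphi+u\cdot\nabla\varphi)+f\cdot\cL\varphi\bigr)\dd x\dd t=0
\end{equation}
for all $\varphi\in H^1(J;H^3)$ with $\varphi(T)=0$.

\textbf{Step 2.} \emph{Uniqueness by duality.} Given a smooth field $h$, let $\varphi^\eps$ solve $\varrho D\varphi^\eps+\cL\varphi^\eps=\varrho h$ with $\varphi^\eps(T)=0$. Taking $\varphi=\eta_\eps*\varphi^\eps$ in \eqref{eq:f}, we obtain
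\[
\int_J\!\int\varrho f_\eps\cdot h\dd x\dd t=\int_J\!\int\Bigl(\bigl(\varrho f_\eps-(\rho f)_\eps\bigr)\cdot\pt\varphi^\eps+\sum_i\bigl(\varrho u_{\eps,i}f_\eps-(\rho u_if)_\eps\bigr)\cdot\partial_i\varphi^\eps\Bigr)\dd x\dd t .
\]
By Lemma~\ref{lem:linear}, $\nabla\varphi^\eps$ is bounded in $L^\infty(J;L^2)$ and $\sqrt\varrho\,\pt\varphi^\eps$ is bounded in $L^2(J;L^2)$. The coefficient of $\partial_i\varphi^\eps$ tends to zero in $L^1(J;L^2)$, because $\rho\in L^\infty(J;L^6)$ and $u,f\in L^2(J;L^6)$. For the other coefficient, the Cauchy--Schwarz inequality with respect to $\eta_\eps(x-y)\rho(y)\dd y$ gives
\[
\frac{|\varrho f_\eps-(\rho f)_\eps|^2}{\varrho}\le2\Bigl(\rho_\eps|f_\eps|^2-2(\rho f)_\eps\cdot f_\eps+(\rho|f|^2)_\eps\Bigr)+2\delta_\eps|f_\eps|^2 .
\]
The right-hand side tends to zero in $L^1(J\times\T^d)$. Since $h$ is arbitrary, $\rho f=0$. Then \eqref{eq:f} gives $\cL f=0$, so $f$ is constant in space. The mass is positive, hence $f=0$. Every limit point therefore equals $u$.
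\end{proof}

\subsection{Boundedness of the density}

We can now use the commutator structure of $G$, as in \cite{VK,De}.

\begin{proposition}\label{prop:bounded}
For every $s'\in(s,T)$, we have $\rho\in L^\infty((s',T)\times\T^d)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:restart}, $\rho u\in L^\infty(J;L^4)$. Hence $\psi$ is bounded on $J\times\T^d$, and $\sigma$ is comparable to $\rho$. Moreover, $u\in L^2(J;C^{1/4})$. The kernel of $R_{ij}$ is $O(|y|^{-d})$, so \eqref{eq:G} gives
\[
|G(x)|\lesssim\|u\|_{C^{1/4}}^2\int_{[-\frac12,\frac12]^d}|y|^{\frac14-d}\rho(x-y)\dd y\lesssim\|u\|_{C^{1/4}}^2\|\rho\|_{13}.
\]
Thus $G\in L^1(J;L^\infty)$.

Lemma~\ref{lem:chain} applies under the present assumptions. All moments of $\sigma$ are finite, so we may let $n\to\infty$ in \eqref{eq:chain}. Let $y_k$ be the $L^k$ norm of $\sigma$ with respect to the probability measure $\rho\dd x/\bar\rho$. Jensen's inequality gives
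\[
\nu y_k'+cy_k^{1+\gamma}\le\bigl(\|G\|_\infty+\bar P\bigr)y_k,
\]
with $c>0$ independent of $k$. By \eqref{eq:ode}, $y_k(t)\le C(t-s)^{-1/\gamma}$ with $C$ independent of $k$. It remains to let $k\to\infty$.
\end{proof}

\subsection{Estimates for the material derivative}

The last step is Hoff's estimate \cite{Ho}, carried out on the approximations \eqref{eq:w}.

\begin{proposition}[Implication (iv)$\implies$(i)]\label{prop:hoff}
The solution $(\rho,u)$ is immediately strong.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:bounded}, applied from an earlier admissible time, shows that $\rho$ is bounded on $J$. Since $\nabla u\in L^2(J;L^4)$, Lemma~\ref{lem:comm} shows that the commutator $c^\eps$ in \eqref{eq:defect} tends to zero in $L^2(J;L^3)$. We choose
\[
\delta_\eps:=\eps+\|c^\eps\|_{L^2(J;L^3)}^2,\qquad\text{so that}\qquad\int_J\delta_\eps^{-1}\|E^\eps\|_3^2\dd t\lesssim1 .
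\]
Write $w=w^\eps$, $\xi:=Dw$, and $Z:=\int\varrho|\xi|^2$. By Proposition~\ref{prop:restart}, $\int_JZ\dd t\lesssim1$. Since $\cL(w-z_\eps)=\varrho\xi$, the field $\xi$ lies in $H^1(J;H^n)$ for all $n$. The same identity and \eqref{eq:poincare} give
\begin{equation}\label{eq:six}
\|\nabla w\|_6\lesssim1+Z^{1/2},\qquad\|\xi\|_{H^1}\lesssim\|\nabla\xi\|_2+Z^{1/2}.
\end{equation}

\textbf{Step 1.} \emph{The equation for $\xi$.} We sum over repeated indices. By \eqref{eq:w}, $\varrho\xi_i=\partial_jS_{ij}$, where
\[
S_{ij}:=\mu\partial_jw_i+\bigl((\mu+\lambda)\dive w-P_\eps\bigr)\delta_{ij}.
\]
Applying $\pt+\dive(u_\eps\,\cdot)$ to both sides gives
\[
\varrho D\xi_i+E^\eps\xi_i=\partial_j\bigl(DS_{ij}+S_{ij}\dive u_\eps\bigr)-\partial_l\bigl(S_{ij}\,\partial_ju_{\eps,l}\bigr).
\]
We have $D\partial_jw=\partial_j\xi-\partial_ju_\eps\cdot\nabla w$. Hence
\begin{equation}\label{eq:xi}
\varrho D\xi+E^\eps\xi=\cL\xi+\dive H,\qquad|H|\lesssim|\nabla u_\eps|(1+|\nabla w|)+|DP_\eps| .
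\end{equation}
By \eqref{eq:P},
\[
DP_\eps=\dive\bigl(P_\eps u_\eps-(Pu)_\eps\bigr)-P_\eps\dive u_\eps-(\gamma-1)(P\dive u)_\eps ,
\]
so $\|DP_\eps\|_2\lesssim\|\nabla u\|_2$ by Lemma~\ref{lem:comm}. With \eqref{eq:six}, this gives $\|H\|_2^2\lesssim\|\nabla u\|_3^2(1+Z)$.

\textbf{Step 2.} \emph{Energy estimate.} Testing \eqref{eq:xi} with $\xi$, we get
\[
\tfrac12Z'+\fa(\xi,\xi)\le\|H\|_2\|\nabla\xi\|_2+\tfrac12\int|E^\eps||\xi|^2 .
\]
The last integral is at most $\delta_\eps^{-1/2}\|E^\eps\|_3Z^{1/2}\|\xi\|_6$. By \eqref{eq:six} and Young's inequality,
\[
Z'+c\|\xi\|_{H^1}^2\le C\bigl(1+\|\nabla u\|_3^2+\delta_\eps^{-1}\|E^\eps\|_3^2\bigr)(1+Z).
\]
The coefficient on the right is bounded in $L^1(J)$. We multiply by $t-s$, use $\int_JZ\dd t\lesssim1$, and apply Gr\"onwall's inequality to obtain
\[
\sup_{t\in J}\,(t-s)Z(t)+\int_J(t-s)\|\xi\|_{H^1}^2\dd t\lesssim1 .
\]

\textbf{Step 3.} \emph{Passage to the limit.} By Proposition~\ref{prop:restart}, $\xi=\pt w^\eps+u_\eps\cdot\nabla w^\eps$ converges to $\dot u$ in distributions. Also, $\sqrt\varrho\to\sqrt\rho$ in $L^k(J\times\T^d)$ for all $k<\infty$. Step 2, \eqref{eq:six}, and weak lower semicontinuity give the bounds of Definition~\ref{def:strong} on $(s',T)$ for every $s'>s$. Admissible times can be taken arbitrarily small, so the claim follows.
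\end{proof}

Propositions~\ref{prop:Lk} and~\ref{prop:hoff} complete the proof of Theorem~\ref{thm:main}.

\section{Application to blow-up}\label{sec:blow}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
By the energy identity and $U\in L^2(0,T)$, the pair $(\rho,u)$ is a weak solution on $(0,T)$. Theorem~\ref{thm:main} gives the bounds of Definition~\ref{def:strong} on $(T/2,T)$. The rest is the standard argument of \cite{HLX1,SWZ}.

Let $y:=e+\|\nabla\rho\|_6$ and $z=\nu^{-1}\nabla\Delta^{-1}P$. Since $\cL(u-z)=\rho\dot u$ and $\rho$ is bounded,
\[
\|\nabla^2(u-z)\|_6\lesssim\|\dot u\|_{H^1},\qquad\|\nabla^2z\|_6\lesssim y,\qquad\|\nabla z\|_\infty\lesssim\log y .
\]
The last bound follows from the logarithmic estimate
\[
\|R_{ij}P\|_\infty\lesssim(1+\|P\|_\infty)\log(e+\|\nabla P\|_6)
\]
of Beale--Kato--Majda type \cite{BKM}. Differentiating the continuity equation, we find
\[
y'\lesssim\|\nabla u\|_\infty\,y+\|\nabla^2u\|_6\lesssim\bigl(1+\|\dot u\|_{H^1}\bigr)\,y\log y .
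\]
Hence $y$ is bounded on $(T/2,T)$, and $\nabla u\in L^1(T/2,T;L^\infty)$. The lower bound on $\rho$ follows by integrating along trajectories. Finally, $\|\nabla^2u\|_2\lesssim\|\rho\dot u\|_2+\|\nabla P\|_2$ is bounded.
\end{proof}

\appendix

\section{Commutators and renormalization}

\begin{lemma}\label{lem:comm}
Let $g\in L^k(\T^d)$ and $v\in W^{1,r}(\T^d)$, with $1/\ell=1/k+1/r\le1$. Then
\[
\dive\bigl(g_\eps v-(gv)_\eps\bigr)\qquad\text{and}\qquad\dive\bigl(g_\eps v_\eps-(gv)_\eps\bigr)
\]
are bounded in $L^\ell$ by $C\|g\|_k\|\nabla v\|_r$. If $k,r<\infty$, both tend to zero in $L^\ell$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For the first expression this is the DiPerna--Lions lemma; see \cite[Lemma II.1]{DL} and \cite[Lemma 2.3]{Li1}. The second differs from the first by $\nabla g_\eps\cdot(v_\eps-v)+g_\eps\dive(v_\eps-v)$. It suffices to note that $\|v_\eps-v\|_r\le\eps\|\nabla v\|_r$ and $\eps\|\nabla g_\eps\|_k\lesssim\|g\|_k$, and that $\eps\|\nabla g_\eps\|_k$ and $\|\nabla(v_\eps-v)\|_r$ tend to zero for finite exponents.
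\end{proof}

The time-dependent versions used above follow by dominated convergence. In particular, if a weak solution has $\rho\in L^2_{\mathrm{loc}}$, then
\[
\pt b(\rho)+\dive(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dive u=0
\]
for every $b\in C^1$ with bounded derivative. By approximation of $b$,
\begin{align}
\pt(\rho\log\rho)+\dive(u\rho\log\rho)+\rho\dive u&=0&&\text{if }\rho\in L^{\gamma+1}_{\mathrm{loc}},\label{eq:log}\\
\pt P+\dive(Pu)+(\gamma-1)P\dive u&=0&&\text{if }\rho\in L^{2\gamma}_{\mathrm{loc}}.\label{eq:P}
\end{align}

\section{VMO functions and weights}

\begin{lemma}\label{lem:weights}
Let $\mathcal F$ be a bounded subset of $L^1(\T^d)$. Assume that the mean oscillation of $\psi\in\mathcal F$ on balls of radius $r$ tends to zero as $r\to0$, uniformly in $\psi$ and in the center. Then, for all $a\in\R$ and $1<k<\infty$, there is $C$ such that every $\psi\in\mathcal F$ satisfies
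\[
\int_{\T^d}e^{a\psi}\le C\qquad\text{and}\qquad\int_{\T^d}|R_{ij}f|^ke^{a\psi}\le C\int_{\T^d}|f|^ke^{a\psi}\quad\text{for all }f\in L^k(e^{a\psi}\dd x).
\]
\end{lemma}

\begin{proof}
Let $A:=|a|\max(1,1/(k-1))$, and write $\psi_B$ for the mean of $\psi$ on a ball $B$. By the John--Nirenberg inequality \cite{JN}, there is $r_1>0$ such that $\fint_Be^{A|\psi-\psi_B|}\le C$ for all $\psi\in\mathcal F$ and all balls of radius at most $r_1$. On balls of radius $r_1$, the means $\psi_B$ are uniformly bounded. Hence $\int_{\T^d}e^{A|\psi|}\le C$. Using the first bound on small balls and the second on large ones, we obtain the Muckenhoupt $A_k$ condition
\[
\sup_B\Bigl(\fint_Be^{a\psi}\Bigr)\Bigl(\fint_Be^{-a\psi/(k-1)}\Bigr)^{k-1}\le C .
\]
By the Coifman--Fefferman theorem \cite{CF}, Calder\'on--Zygmund operators are bounded on $L^k(e^{a\psi}\dd x)$, with norm controlled by this constant. The kernel of the periodic operator $R_{ij}$ is the sum of a multiple of the Dirac mass, a compactly supported Calder\'on--Zygmund kernel, and a bounded function. The last part is handled by H\"older's inequality.
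\end{proof}

\end{document}
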